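\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\tp}{\mathsf{top}}

\title[Genus 0 maps to the flag variety: the sharp range]{The Cohomology and Motivic Class of the Space of Genus 0 Maps to the Flag Variety: The Sharp Range}
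\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega^2_\beta$ be the space of based maps of degree $\beta$ from $\PP^1$ to the variety of complete flags in $(n+1)$-space. For strictly monotonic $\beta$, Bryan, Elek, Manners, Salafatinos and Vakil proved that $\Omega^2_\beta$ has the motivic class of $\GL_n$ times an affine space. They conjectured that its inclusion into the topological double loop space is an isomorphism on rational cohomology.

We prove the conjecture and find all degrees for which its conclusion holds. They form $2^{n-1}$ explicit cones, one of which is the strictly monotonic cone. We extend the motivic identity to all of these cones, and show that on any ray outside them it holds at most finitely often. We also compute the motivic class in every degree, over every field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

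Fix a field $\kk$ and an integer $n\ge1$, and put $N=n+1$. Let $\LL$ be the class of the affine line in the Grothendieck ring of varieties $K_0(\Var_\kk)$. Let $\Fl_N$ be the variety of complete flags of subspaces of $\kk^N$, with the standard flag as base point. A morphism $f\colon\PP^1\to\Fl_N$ amounts to a flag of subbundles
\[
0=V_0\subset V_1\subset\dots\subset V_N=\OO_{\PP^1}^{N}.
\]
Its degree is $\beta=(d_1,\dots,d_n)\in\ZZ_{\ge0}^n$, where $d_i=-\deg V_i$. We always set $d_0=d_N=0$. The morphisms of degree $\beta$ taking $\infty$ to the base point form a smooth variety $\Omega^2_\beta=\Omega^2_\beta(\Fl_N)$ of pure dimension $D=2\sum d_i$. Dualizing the $V_i$ gives the conventions of \cite{BEMSV}.

The main theorem of Bryan, Elek, Manners, Salafatinos and Vakil \cite[Theorem~1.1]{BEMSV} is that
\begin{equation}\label{eq:identity}
[\Omega^2_\beta]=[\GL_n\times\Aff^{D-n^2}]\qquad\text{in }K_0(\Var_\kk)
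\end{equation}
when $\beta$ is \emph{strictly monotonic}, meaning $d_1>\dots>d_n>0$. (We regard \eqref{eq:identity} as false if $D<n^2$.)

Over $\CC$, the variety $\Omega^2_\beta$ lies in the space $\Omega^2_{\beta,\tp}$ of continuous based maps of degree $\beta$. The latter is homotopy equivalent to $\Omega^2SU(N)$. Its rational cohomology is therefore an exterior algebra on classes of degrees $1,3,\dots,2n-1$, like that of $U(n)$. Conjecture~1.2 of \cite{BEMSV} predicts that the inclusion is an isomorphism on rational cohomology for strictly monotonic $\beta$.

We show that both statements are governed by the following weaker condition.

\begin{definition}\label{def:steep}
The class $\beta$ is \emph{steep} if, for all $0\le i<j<k\le N$,
\[
d_i<d_j<d_k,\qquad\text{or}\qquad d_i>d_j>d_k,\qquad\text{or}\qquad d_j>d_i+d_k .
\]
It is \emph{unimodal} if $d_0\le\dots\le d_p\ge\dots\ge d_N$ for some $p$.
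\end{definition}

Strictly monotonic classes are steep. So is $(1,4,2)$, while $(2,4,3)$ and $(2,1,2)$ are not. By Lemma~\ref{lem:chain}, the steep classes are the lattice points in a union of $2^{n-1}$ open simplicial cones.

\begin{theorem}\label{thm:main}
For every field $\kk$ and every $\beta\in\ZZ^n_{\ge0}$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The class $\beta$ is steep.
\item Over $\CC$, the inclusion $\Omega^2_\beta\hookrightarrow\Omega^2_{\beta,\tp}$ induces an isomorphism on rational cohomology.
\item The class $\beta$ is unimodal and satisfies \eqref{eq:identity}.
\item Every positive integer multiple of $\beta$ satisfies \eqref{eq:identity}.
\item The class $k\beta$ satisfies \eqref{eq:identity} for infinitely many integers $k\ge1$.
\end{enumerate}
For $n\le5$, unimodality can be omitted from \textup{(c)}.
\end{theorem}

\begin{corollary}\label{cor:conj}
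Conjecture~1.2 of \cite{BEMSV} is true. More generally, for every steep $\beta$ the inclusion induces a ring isomorphism $H^*(\Omega^2_\beta,\QQ)\cong H^*(U(n),\QQ)$.
\end{corollary}

Thus steepness is the exact range of the cohomological statement, and the steep classes form the largest set closed under multiples on which \eqref{eq:identity} holds. One question remains open. For $n\ge6$, we do not exclude that an isolated non-unimodal class satisfies \eqref{eq:identity} through cancellation. By the theorem, such a class would fail (b), and all its large multiples would fail \eqref{eq:identity}.

The converse implications use a formula valid in all degrees. Put $b_i=d_i-d_{i-1}$ for $1\le i\le N$, so that $b\in\ZZ^N$ has sum zero. A \emph{flow} for $b$ is a family $\kappa=(\kappa_{ij})_{1\le i<j\le N}$ of non-negative integers with $\sum\kappa_{ij}(e_i-e_j)=b$. Let $s(\kappa)$ be the number of non-zero entries of $\kappa$, let $h(\kappa)=\sum(j-i-1)\kappa_{ij}$, and define
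\[
c_b(u)=\sum_{\kappa\text{ a flow for }b}(1-u)^{s(\kappa)}u^{h(\kappa)},
\qquad
\varphi_n(u)=\prod_{i=1}^n(1-u^i).
\]

\begin{theorem}\label{thm:all}
For every $\kk$ and $\beta$, the variety $\Omega^2_\beta$ is piecewise isomorphic to a disjoint union of split tori, and $[\Omega^2_\beta]=\LL^Dc_b(\LL^{-1})$ in $K_0(\Var_\kk)$.
\end{theorem}

The right side is a polynomial in $\LL$, since $\deg c_b\le D/2$.

\begin{corollary}\label{cor:count}
If $\beta$ is steep, then $\Omega^2_\beta$ is piecewise isomorphic to $\GL_n\times\Aff^{D-n^2}$. If $\beta$ is unimodal and $q$ is any prime power, then
\[
|\Omega^2_\beta(\FF_q)|\ \ge\ q^{D-n^2}\,|\GL_n(\FF_q)|,
\]
with equality if and only if $\beta$ is steep.
\end{corollary}

Here is an outline of the proof. For steep $\beta$ we build the flag one subbundle at a time, working inward from both ends. Each stage is the complement of a discriminant in an affine bundle over the previous stage. Marking a zero of a section replaces the discriminant by another affine bundle without changing its rational Borel--Moore homology, and this leads to (b). For the converse, an averaging argument shows that $c_b>\varphi_n$ on the interval $(0,1)$ when $\beta$ is unimodal but not steep. When $\beta$ is not unimodal, a circle action rules out (b), and Brion's formula for the polytope of flows rules out (e).

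\subsection{Related work}

The closest work is \cite{BEMSV}. We take from it the tower of partial flag spaces and the description of the fibers by nowhere vanishing sections. Their tower grows from one end only. As reported there, Bryan and Elek had shown that $\Omega^2_\beta\cong\GL_n\times\CC^n$ for the smallest strictly monotonic class. Comparisons with the double loop space in a range of homological degrees go back to Segal \cite{Segal} and, for general flag varieties, to Boyer, Hurtubise, Mann and Milgram \cite{BHMM}. See \cite{BV} for recent work on isotropic Grassmannians. For maps to projective space, the homology is computed in \cite{CCMM}, and the stratification by common zeros that we use appears in \cite{Segal,FW}.

The point count implied by Theorem~\ref{thm:all} is not new. It follows from the Gindikin--Karpelevich formula, in the geometric form given by Braverman, Finkelberg and Kazhdan \cite{BFK}, by taking an Euler product over $\Aff^1$. Kapranov's motivic Eisenstein series \cite{Kap} are closely related. We give a short direct proof, which works in the unlocalized Grothendieck ring of any field. For strictly monotonic classes, flows are essentially Tesler matrices; see \cite{MMR}. Relation \eqref{eq:swap} below is a form of the commutation relation for Hall--Littlewood vertex operators \cite{Jing}. Weighted forms of Brion's formula were applied to Hall--Littlewood functions by Feigin and Makhlin \cite{FM}.

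\section{Proof of the main result}

We apply the words steep and unimodal to $b$ as well as to $\beta$, and write $b_S=\sum_{i\in S}b_i$. The coordinate on $\Aff^1\subset\PP^1$ is $z$. In topological statements, $\kk=\CC$ and all homology and cohomology is rational.

\subsection{Steep classes and towers of partial flags}

\begin{definition}
Let $0\le l<r\le N$ with $r-l\ge2$. A \emph{move} replaces the interval $[l,r]$ by $[j,r]$ with $j=l+1$, or by $[l,j]$ with $j=r-1$. It is \emph{admissible} if
\begin{equation}\label{eq:move}
d_j>d_l+d_r .
\end{equation}
An \emph{admissible chain} is a sequence of $n$ admissible moves starting from $[0,N]$.
\end{definition}

\begin{lemma}\label{lem:chain}
A class is steep if and only if it has an admissible chain. A steep class is unimodal, and has $b_S\ne0$ for every non-empty proper subset $S\subset\{1,\dots,N\}$.
\end{lemma}

\begin{proof}
Let $\beta$ be steep. The triples $(0,j,k)$ show that $d_1,\dots,d_n$ are positive and distinct. Suppose we have reached $[l,r]$ and that all entries strictly inside it exceed $d_l$ and $d_r$. Let $d_j$ be the smallest of them. The triple $(j-1,j,j+1)$ forces $j=l+1$ or $j=r-1$, and the triple $(l,j,r)$ gives \eqref{eq:move}. We make this move and continue.

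Conversely, along an admissible chain we always have $d_0<\dots<d_l$ and $d_r>\dots>d_N$, so $\beta$ is unimodal. Given $i<j<k$, consider the move, from $[l,r]$ say, at which the last of these three indices is reached. If that index is $j$, then $d_j>d_l+d_r\ge d_i+d_k$. If it is $k$, then $d_i<d_j\le d_l<d_k$. The case of $i$ is symmetric.

Finally, say that a move on the left uses $b_{l+1}$ and a move on the right uses $b_r$. Condition \eqref{eq:move} says that each entry used is larger in absolute value than the sum of the previously used entries of opposite sign. So no non-empty set of used entries has sum zero. Only one entry is unused, so this applies to $S$ or to its complement.
\end{proof}

Let $\Fl_{l,r}$ be the variety of partial flags with subspaces of dimensions $1,\dots,l$ and $r,\dots,N$. Let $X_{l,r}$ be the space of based morphisms $\PP^1\to\Fl_{l,r}$ with $\deg V_i=-d_i$ for these $i$. An admissible chain gives a tower of such spaces, with the point $X_{0,N}$ at the bottom and $\Omega^2_\beta$ at the top. Let $X'\to X=X_{l,r}$ be one step of the tower, and put $\rho=r-l\ge2$.

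\begin{lemma}\label{lem:fiber}
There are a vector bundle $E$ of rank $\rho$ on $X\times\PP^1$ and a nowhere zero section $v$ of $E|_{X\times\{\infty\}}$ such that $E_f(-1)$ is globally generated for every $f\in X$, and
\[
X'\cong\{(f,\sigma): \sigma\in H^0(\PP^1,E_f),\ \sigma(\infty)=v,\ \sigma\text{ vanishes nowhere}\}.
\]
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma~2.2]{BEMSV}. If $j=l+1$, choosing $V_j$ means choosing a line subbundle of $V_r/V_l$ of degree $d_l-d_j$ with prescribed fiber at $\infty$. Take $E=(V_r/V_l)(d_j-d_l)$, and let $v$ be given by $e_{l+1}$. The condition $\sigma(\infty)=v$ removes the scalar ambiguity in the section that defines the line subbundle.

The summands of $V_r\subset\OO^N$ have non-positive degrees adding up to $-d_r$. Hence $V_r(d_r)$ is globally generated. Since $d_j-d_l-1\ge d_r$, so is $E_f(-1)$.

If $j=r-1$, take $E=(V_r/V_l)^\vee(d_j-d_r)$. The same argument applies, because $(V_r/V_l)^\vee$ is a quotient of $(\OO^N/V_l)^\vee$, a subbundle of degree $-d_l$ of a trivial bundle.
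\end{proof}

\subsection{The cohomology of the tower}

Keep the notation of Lemma~\ref{lem:fiber}. Let $\Sigma$ be the space of all pairs $(f,\sigma)$ with $\sigma(\infty)=v$, and let $\Delta=\Sigma\setminus X'$. Let $\Sigma_a\subset\Sigma$ be the locus where $\sigma$ vanishes to order at least $a$ at $z=0$. Since $H^1(E_f(-2))=0$, both $\Sigma$ and $\Sigma_1$ are affine bundles over $X$, and $\Sigma_1$ has codimension $\rho$ in $\Sigma$.

Let $\Poly_a\cong\CC^a$ be the space of monic polynomials of degree $a$, and consider
\[
\nu_a\colon\Sigma_a\times\Poly_a\to\Sigma,\qquad(f,\sigma,g)\mapsto(f,\sigma g/z^a).
\]
Its source is the space of pairs consisting of a point of $\Sigma$ and an effective divisor of degree $a$ on $\PP^1$ along which the section vanishes. (Such a divisor automatically avoids $\infty$.) This space is closed in $\Sigma\times\PP^a$, so $\nu_a$ is proper.

In particular, $\nu_1$ is a finite surjection from $\widetilde\Delta=\Sigma_1\times\CC$ onto $\Delta$. Thus $\Delta$ is non-empty of codimension $\rho-1$ in every fiber of $\Sigma\to X$. By induction, all spaces in the tower are smooth and irreducible.

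\begin{lemma}\label{lem:disc}
The map $\nu_1\colon\widetilde\Delta\to\Delta$ is an isomorphism on Borel--Moore homology. Consequently $H^*(\Sigma,X')$ is a free $H^*(X)$-module on one generator of degree $2\rho-2$.
\end{lemma}

\begin{proof}
Let $\Delta_a$ be the locus where the zero scheme of $\sigma$ has length exactly $a$. The unions $\bigcup_{a'\ge a}\Delta_{a'}$ are the images of the $\nu_a$, and they form a finite filtration of $\Delta$ by closed subsets. The map $\nu_a$ restricts to a proper bijection, hence a homeomorphism,
\[
(\Sigma_a\cap\Delta_a)\times\Poly_a\to\Delta_a .
\]
Under it, $\nu_1^{-1}(\Delta_a)\to\Delta_a$ becomes the product of the identity of $\Sigma_a\cap\Delta_a$ with
\[
\{(g,x)\in\Poly_a\times\CC: g(x)=0\}\to\Poly_a .
\]
This last map is a finite map $\CC^a\to\CC^a$ of degree $a$, so it is an isomorphism on rational Borel--Moore homology. The K\"unneth formula and the five lemma give the first assertion.

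By Poincar\'e duality on $\widetilde\Delta$ and $\Sigma$, the Gysin map $H^*(\widetilde\Delta)\to H^{*+2\rho-2}(\Sigma,X')$ is then an isomorphism. It is $H^*(X)$-linear by the projection formula, and $\widetilde\Delta$ is an affine bundle over $X$.
\end{proof}

Write $X_\tp$ and $X'_\tp$ for the spaces of continuous based maps of the same degrees as those in $X$ and $X'$.

\begin{proposition}\label{prop:step}
There is a class $\eta\in H^{2\rho-3}(X')$, restricted from $X'_\tp$, such that $H^*(X')$ is a free $H^*(X)$-module with basis $1,\eta$.
\end{proposition}

\begin{proof}
Fix $f\in X$. A general affine subspace of dimension $\rho-1$ in $\Sigma_f$ meets $\Delta_f$ in a non-empty finite set. Let $B$ be a small closed ball in this subspace, centered at one of the intersection points. Then $\partial B$ is a $(2\rho-3)$-sphere in $X'$. We claim that its class in $H_{2\rho-3}(X'_\tp)$ is non-zero.

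Let $\Gamma$ be the space of continuous nowhere vanishing sections of $E_f$ with value $v$ at $\infty$. The space of all continuous sections with this value at $\infty$ is convex. So we can extend a sphere in $\Gamma$ to a ball of sections and count zeros with signs, obtaining a homomorphism $\pi_{2\rho-3}(\Gamma)\to\ZZ$. The tautological section over $B\times\PP^1$ is holomorphic, and its zero set is finite, non-empty and interior. Its count is therefore positive. Hence $\partial B$ has infinite order in $\pi_{2\rho-3}(\Gamma)$.

The fiber over $f$ of the fibration $X'_\tp\to X_\tp$ is weakly equivalent to $\Gamma$. Indeed, $\Gamma$ is a principal bundle over it for the contractible group of based maps $S^2\to\CC^*$. Moreover $\Fl_{l,r}=U(N)/(U(1)^{N-\rho}\times U(\rho))$, and $\pi_{2\rho-1}U(\rho)\to\pi_{2\rho-1}U(N)$ is an isomorphism. It follows that
\[
\pi_{2\rho-2}(X_\tp)\otimes\QQ=\pi_{2\rho}(\Fl_{l,r})\otimes\QQ=0 .
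\]
So $\partial B$ still has infinite order in $\pi_{2\rho-3}(X'_\tp)$. Now $X'_\tp$ is a component of a double loop space, so it has the homotopy type of a connected $H$-space. The rational Hurewicz map of such a space is injective \cite[Appendix]{MM}. This proves the claim.

Choose a class on $X'_\tp$ pairing non-trivially with $\partial B$, and let $\eta$ be its restriction to $X'$. As $\partial B$ bounds in $\Sigma$, the class $\eta$ does not extend to $\Sigma$. Its coboundary $\delta\eta\in H^{2\rho-2}(\Sigma,X')$ is therefore non-zero. By Lemma~\ref{lem:disc}, it is a free generator of $H^*(\Sigma,X')$. Thus $\delta$ is surjective, and the resulting exact sequence
\[
0\to H^*(X)\to H^*(X')\xrightarrow{\ \delta\ }H^*(X)\cdot\delta\eta\to0
\]
proves the proposition.
\end{proof}

\begin{corollary}\label{cor:ab}
In Theorem~\ref{thm:main}, \textup{(a)} implies \textup{(b)}.
\end{corollary}

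\begin{proof}
Induction along an admissible chain shows that $H^*(\Omega^2_{\beta,\tp})\to H^*(\Omega^2_\beta)$ is surjective, and that its target has dimension $2^n$. Its source also has dimension $2^n$.
\end{proof}

\subsection{The motivic class in every degree}

We use two standard facts. First, a morphism of varieties that is bijective on $K$-points for every field $K\supseteq\kk$ is a piecewise isomorphism, by Noetherian induction. Second, $\LL$ satisfies no non-zero polynomial over $\ZZ$ in $K_0(\Var_\kk)$, as one sees by spreading out a relation and counting points over finite fields.

Let $\Rat_a$ be the variety of rational functions $p/g$ with $g$ monic of degree $a$, $\deg p<a$, and $p,g$ coprime. So $\Rat_0$ is a point. For $a\ge1$, each such function has a unique continued fraction expansion $1/(p_1+1/(p_2+\cdots))$, in which the $p_i$ are polynomials of positive degrees adding up to $a$. Hence $\Rat_a$ is piecewise isomorphic to a union of split tori, and
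\begin{equation}\label{eq:rat}
[\Rat_a]=\sum_{t=1}^a\binom{a-1}{t-1}(\LL-1)^t\LL^a=\LL^{2a}-\LL^{2a-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We use induction on $n$, the case $n=0$ being trivial. Over a field $K$, a based map is the same as a lower unitriangular $N\times N$ matrix $A$ over $K(z)$ with $A(\infty)=I$. The first $i$ columns span the generic fiber of $V_i$.

The upper left $n\times n$ block $A'$ of $A$ defines a based map to $\Fl_n$, with bundles $V'_1\subset\dots\subset V'_n=\OO^n$ and some degree $\beta'$. The span of the first $n$ columns of $A$ is the graph of a linear form $\phi\colon K(z)^n\to K(z)$ whose coefficients vanish at $\infty$. The assignment $A\mapsto(A',\phi)$ is a bijection onto the set of all such pairs. Since the functions vanishing at $\infty$ are a set of representatives for $K(z)/K[z]$, we may regard $\phi$ as an arbitrary $K[z]$-linear map $K[z]^n\to K(z)/K[z]$.

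Choose a basis $v_1,\dots,v_n$ of $K[z]^n$ adapted to the flag $V'_\bullet|_{\Aff^1}$. Then $\phi$ is given by arbitrary elements $\phi_i=\phi(v_i)\in K(z)/K[z]$. Let $g_i$ be the monic least common denominator of $\phi_1,\dots,\phi_i$, with $g_0=1$. For $i\le n$, projection to $\OO^n$ identifies $V_i$ with the subsheaf of $V_i'$ on which $\phi$ is regular. So there is an exact sequence
\begin{equation}\label{eq:kernel}
0\to V_i\to V_i'\xrightarrow{\ \phi\ }g_i^{-1}K[z]/K[z]\to0,
\end{equation}
and $d_i=d_i'+\deg g_i$.

Write uniquely $\phi_i=(p_i+\psi_i)/g_{i-1}$, where $p_i$ is a polynomial with $\deg p_i<\deg g_{i-1}$ and $\psi_i(\infty)=0$. The denominator of $\psi_i$ is $g_i/g_{i-1}$. If its degree is $a_i$, then $b=(b',0)+\sum_ia_i(e_i-e_N)$. We obtain a bijection on $K$-points
\[
\coprod_{a_1,\dots,a_n\ge0}\ \Omega^2_{\beta'}(\Fl_n)\times\prod_{i=1}^n\bigl(\Rat_{a_i}\times\Aff^{a_1+\dots+a_{i-1}}\bigr)\longrightarrow\Omega^2_\beta(\Fl_N).
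\]

By spreading out from generic points, stratify $\Omega^2_{\beta'}(\Fl_n)$ so that the basis $v_i$ can be chosen algebraically on each stratum. The bijection is then a morphism on each of the resulting pieces. Indeed, in families \eqref{eq:kernel} defines $V_i$ as the kernel of a surjection of flat sheaves. Its formation commutes with base change, and the inclusion into $\OO^n$ together with $\phi$ makes it a subbundle of $\OO^N$.

So we have a piecewise isomorphism. Put $\kappa_{iN}=a_i$. By induction, $\Omega^2_\beta$ is piecewise isomorphic to
\[
\coprod_{\kappa\text{ a flow for }b}\ \Aff^{h(\kappa)}\times\prod_{i<j}\Rat_{\kappa_{ij}} .
\]
Since $D=2h(\kappa)+2\sum\kappa_{ij}$, the theorem follows from \eqref{eq:rat}.
\end{proof}

We have $[\GL_n]=\LL^{n^2}\varphi_n(\LL^{-1})$, and $c_b=\varphi_n$ forces $D\ge2\deg\varphi_n>n^2$. Therefore, over any field,
\begin{equation}\label{eq:criterion}
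\beta\text{ satisfies \eqref{eq:identity}}\iff c_b=\varphi_n .
\end{equation}

\begin{lemma}\label{lem:weights}
Condition \textup{(b)} of Theorem~\ref{thm:main} implies $c_b=\varphi_n$.
\end{lemma}

\begin{proof}
Let $\mathcal P\to\PP^1$ be the variety whose fiber over $x$ consists of flags $W_\bullet\in\Fl_N$ with isomorphisms $\OO(-d_i)|_x\cong\bigwedge^iW_i$ for $1\le i\le n$. This fiber is the quotient of $\SL_N$ by a maximal unipotent subgroup, and is homotopy equivalent to $SU(N)$. The clutching function is translation by a loop in $SU(N)$. Such a loop is null-homotopic, so $\mathcal P$ is fiber homotopy equivalent to $\PP^1\times SU(N)$.

Fix a point of $\mathcal P$ over $\infty$ and over the standard flag. Each $f\in\Omega^2_\beta$ lifts uniquely to an algebraic section of $\mathcal P$ through this point. This gives a morphism $\mathrm{ev}\colon\Omega^2_\beta\times\PP^1\to\mathcal P$. The space of continuous sections through the point is equivalent to $\Omega^2SU(N)$, and it fibers over $\Omega^2_{\beta,\tp}$ with contractible fibers.

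For $1\le j\le n$, let $y_j\in H^{2j+1}(\SL_N)$ be a primitive generator, and lift it to $\tilde y_j\in H^{2j+1}(\mathcal P)$. The double cohomology suspensions of the $y_j$ freely generate $H^*(\Omega^2SU(N))$. So (b) says that $H^*(\Omega^2_\beta)$ is the exterior algebra on the classes
\[
\eta_j=\int_{\PP^1}\mathrm{ev}^*\tilde y_j .
\]
Two lifts of $y_j$ differ by the product of the class of a fiber of $\mathcal P$ with a class of positive degree. Such a product contributes zero to $\eta_j$, because $\mathrm{ev}$ is constant on $\Omega^2_\beta\times\{\infty\}$. Thus this construction defines a morphism of mixed Hodge structures $H^{2j+1}(\SL_N)\to H^{2j-1}(\Omega^2_\beta)(-1)$.

The class $y_j$ spans a copy of $\QQ(-j-1)$ by \cite[Th\'eor\`eme~9.1.5]{Del}, so $\eta_j$ spans a copy of $\QQ(-j)$. By Poincar\'e duality, the weight polynomial of $\Omega^2_\beta$, normalized so that $\LL\mapsto q$, is $q^D\varphi_n(q^{-1})$. By Theorem~\ref{thm:all} it is also $q^Dc_b(q^{-1})$.
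\end{proof}

\subsection{Obstructions outside the steep cones}

We need two recursions for $c_b$. Sorting flows by the entries $a_j=\kappa_{1j}$ gives
\begin{equation}\label{eq:peel}
c_b=\sum_{\substack{a_2,\dots,a_N\ge0\\ a_2+\dots+a_N=b_1}}(1-u)^{s(a)}u^{\sum_j(j-2)a_j}\;c_{(b_2+a_2,\dots,b_N+a_N)},
\end{equation}
where $s(a)$ counts the non-zero $a_j$. The sum of the weights in \eqref{eq:peel} is the coefficient of $x^{b_1}$ in
\[
\prod_{j=0}^{n-1}\frac{1-u^{j+1}x}{1-u^jx}=\frac{1-u^nx}{1-x}.
\]
It equals $1$ if $b_1=0$, and $1-u^n$ if $b_1>0$.

Next, let $\alpha=e_i-e_{i+1}$ and suppose $\ell=b_i-b_{i+1}>0$. Then $b-\ell\alpha$ is $b$ with two adjacent entries exchanged, and
\begin{equation}\label{eq:swap}
c_b=\sum_{t=1}^{\ell-1}(1-u)u^{t-1}c_{b-t\alpha}+u^{\ell-1}c_{b-\ell\alpha}.
\end{equation}
To see this, put $|b|=\sum d_i$ and $\tilde c_b=u^{-|b|}c_b$. The definition of $c_b$ gives
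\[
\sum_b\tilde c_bx^b=\prod_{j<k}\frac{1-x_j/x_k}{1-u^{-1}x_j/x_k}=\frac{1-x^\alpha}{1-u^{-1}x^\alpha}\sum_b\gamma_bx^b,
\]
where $\gamma_b$ is unchanged by exchanging $b_i$ and $b_{i+1}$. Hence $\tilde c_b-u^{-1}\tilde c_{b-\alpha}=\gamma_b-\gamma_{b-\alpha}$. Add these equations for $b,b-\alpha,\dots,b-(\ell-1)\alpha$. The right sides sum to zero, and the result is \eqref{eq:swap}. The weights in \eqref{eq:swap} add up to $1$.

\begin{proposition}\label{prop:unimodal}
Let $b$ be unimodal and let $0<u<1$. Then $c_b(u)\ge\varphi_n(u)$. If equality holds, then $b$ is steep.
\end{proposition}

\begin{proof}
We use induction on $n$, starting from the trivial case $n=0$, and then on $|b|$. Choose $1\le p\le n$ such that $b_i\ge0$ for $i\le p$ and $b_i\le0$ for $i>p$. All the weights in \eqref{eq:peel} and \eqref{eq:swap} are positive.

\smallskip
\emph{Case 1: $b_i>b_{i+1}$ for some $i\ne p$.} The vectors $b-t\alpha$ in \eqref{eq:swap} satisfy the same sign conditions as $b$, and $|b-t\alpha|<|b|$. The inequality follows by induction. If equality holds, all these vectors are steep.

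In that case take an admissible chain for $b-\alpha$. Passing to $b$ raises $d_i$ by one and changes no other entry of $\beta$. So each of the quantities $d_j-d_l-d_r$ attached to the chain is non-negative at $b$. This quantity equals $b_S$ for the non-empty proper subset $S=\{l+1,\dots,j\}\cup\{r+1,\dots,N\}$. It is non-zero by Lemma~\ref{lem:chain}, because $b$ is a rearrangement of the steep vector $b-\ell\alpha$. Hence the chain is admissible for $b$.

\smallskip
\emph{Case 2: $0\le b_1\le\dots\le b_p$ and $b_{p+1}\le\dots\le b_N\le0$.} Replacing $b$ by $(-b_N,\dots,-b_1)$ reverses $\beta$ and preserves $c_b$. So we may assume $b_1\le-b_N$. Then all vectors on the right of \eqref{eq:peel} are unimodal, and induction gives $c_b\ge(1-u^n)\varphi_{n-1}=\varphi_n$.

Suppose equality holds. Then $b_1>0$, and all these vectors are steep. It follows that
\begin{equation}\label{eq:gap}
b_S\notin[-d_1,0]\quad\text{for every non-empty proper }S\subset\{2,\dots,N\}.
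\end{equation}
Otherwise we could choose $a$ with $a_S=-b_S$, contradicting Lemma~\ref{lem:chain}.

The choice $a_2=b_1$ shows that $(d_2,\dots,d_n)$ is steep. This verifies Definition~\ref{def:steep} for triples not containing the index $1$. For a triple $(0,1,k)$ it suffices that $d_k\ne d_1$. This is clear for $k=N$, and follows from \eqref{eq:gap} with $S=\{2,\dots,k\}$ otherwise. For a triple $(1,j,k)$, take $S=\{j+1,\dots,k\}$. We get $d_j>d_1+d_k$ or $d_j<d_k$. In the second case $j<p$, so $d_1<d_j<d_k$. Thus $b$ is steep.
\end{proof}

\begin{proposition}\label{prop:circle}
If $\beta$ is not unimodal, then condition \textup{(b)} of Theorem~\ref{thm:main} fails.
\end{proposition}

\begin{proof}
Choose $i<j$ with $b_i<0<b_j$. List the indices as follows: first $j$, then the other $a$ with $b_a\ge0$, then the $a\ne i$ with $b_a<0$, and finally $i$. Let $\lambda_a$ be the sum of the entries of $b$ listed before $a$. Then $\lambda_j=0$, and $\lambda_a>0$ for $a\ne j$. If $\tau(a)$ is the cyclic successor of $a$ in the list, then $\lambda_{\tau(a)}=\lambda_a+b_a$. In particular $\lambda_i+b_i=0$.

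Put $w=1/z$ and $\lambda(t)=\operatorname{diag}(t^{\lambda_1},\dots,t^{\lambda_N})$. Let $S^1$ act on both mapping spaces by $(t\cdot f)(w)=\lambda(t)f(t^{-1}w)$. For a fixed map $f$, each line bundle $V_a/V_{a-1}$ is equivariant. Its degree is its weight at $w=0$, which is $\lambda_a$, minus its weight at $w=\infty$.

There is a fixed point in $\Omega^2_{\beta,\tp}$. Take a path $\gamma\colon[0,\infty]\to\Fl_N$ from the standard flag to the flag of the ordered basis $e_{\tau(1)},\dots,e_{\tau(N)}$. Set $f(tx)=\lambda(t)\gamma(x)$ for $t\in S^1$ and $x\in[0,\infty]$. This map is continuous and fixed, and $\deg(V_a/V_{a-1})=-b_a$, as required.

There is no fixed point in $\Omega^2_\beta$. A holomorphic fixed map satisfies $f(w)=\lambda(w)f(1)$ for all $w\in\CC^*$. The weight of $V_i/V_{i-1}$ at $w=\infty$ must be $\lambda_i+b_i=0$, so $e_j\in V_i|_{w=\infty}$. Hence $V_i|_{w=1}$ contains a vector $x$ with $j$th coordinate $1$. As $w\to0$ we have $\lambda(w)x\to e_j$. Thus $e_j\in V_i|_{w=0}=\langle e_1,\dots,e_i\rangle$, which is impossible since $j>i$.

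A circle action on a manifold with no fixed points has finite stabilizers, so its rational equivariant cohomology vanishes in high degrees. This applies to $\Omega^2_\beta$. On the other hand, $H^*_{S^1}(\Omega^2_{\beta,\tp})$ contains $H^*(BS^1)$, because there is a fixed point. If (b) held, the Serre spectral sequences of the Borel constructions would identify these two equivariant cohomologies.
\end{proof}

We postpone the proof of the last obstruction to Section~\ref{sec:brion}.

\begin{proposition}\label{prop:rays}
Suppose $b$ is not unimodal. Then $c_{kb}=\varphi_n$ for at most finitely many $k\ge1$. If $n\le5$, then $c_b\ne\varphi_n$.
\end{proposition}

\subsection{Completing the proof of the main theorem}

We use \eqref{eq:criterion} throughout. Corollary~\ref{cor:ab} gives (a)$\Rightarrow$(b). Lemma~\ref{lem:weights} and Proposition~\ref{prop:circle} give (b)$\Rightarrow$(c), and Proposition~\ref{prop:unimodal} gives (c)$\Rightarrow$(a). Steepness is invariant under scaling, so (a) implies (d), and (d) clearly implies (e). None of this uses Proposition~\ref{prop:rays}.

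If (e) holds, then $\beta$ is unimodal by Proposition~\ref{prop:rays}. Some multiple of $\beta$ then satisfies (c), so $\beta$ is steep. The assertion for $n\le5$ follows from the second part of that proposition. This proves Theorem~\ref{thm:main} and Corollary~\ref{cor:conj}.

For Corollary~\ref{cor:count}, the Bruhat decomposition shows that $\GL_n\times\Aff^{D-n^2}$ is a disjoint union of split tori. The class of such a union determines the number of tori of each dimension. So Theorem~\ref{thm:all} and \eqref{eq:identity} give the piecewise isomorphism. The statement about point counts follows from Theorems~\ref{thm:main} and~\ref{thm:all} and from Proposition~\ref{prop:unimodal} with $u=1/q$. \qed

\subsection{Multiples of a non-unimodal class}\label{sec:brion}

We now prove Proposition~\ref{prop:rays}. For the moment, let $b$ be any vector such that $c_{kb}=\varphi_n$ for some $k\ge1$.

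The order of vanishing of $c_{kb}$ at $u=1$ is the least value of $s(\kappa)$, and that of $\varphi_n$ is $n$. So every flow for $kb$, and hence every flow for $b$, has at least $n$ non-zero entries. The flow with $\kappa_{i,i+1}=d_i$ shows that $d_1,\dots,d_n>0$. If some $b_i$ were zero, this flow could bypass the vertex $i$ and use only $n-1$ edges. Hence all $b_i\ne0$.

\subsubsection*{An expansion over trees}
Let $P$ be the polytope of non-negative real flows for $b$. Its vertices are integral and are supported on forests in the complete graph on $\{1,\dots,N\}$. By the previous paragraph, each support is a spanning tree $T$. Call the corresponding vertex $\kappa_T$. For an edge $e\notin T$, let $C_e=C_{T,e}$ be the circulation (the signed flow for the zero vector) supported on $T\cup\{e\}$ with value $1$ on $e$. The lattice points in the tangent cone at $\kappa_T$ are $\kappa_T+\sum_{e\notin T}\ZZ_{\ge0}C_e$.

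Brion's theorem \cite{Brion} says that the generating function of the lattice points of a lattice polytope is the sum of the rational generating functions of the tangent cones at its vertices. Expand
\[
(1-u)^{s(\kappa)}=\prod_e\bigl((1-u)+u\cdot\mathbf 1_{\kappa_e=0}\bigr)
\]
as a combination of indicator functions of faces of $kP$, and apply the theorem to each face. For every $k\ge1$ we get
\begin{equation}\label{eq:brion}
\sum_{\kappa\text{ a flow for }kb}(1-u)^{s(\kappa)}y^\kappa=(1-u)^n\sum_Ty^{k\kappa_T}\prod_{e\notin T}\frac{1-uy^{C_e}}{1-y^{C_e}} .
\end{equation}

Fix a linear form $\theta(\kappa)=\sum\theta_{ij}\kappa_{ij}$ over $\QQ$, independent of $b$, with $\theta_{i,i+1}=0$ and with $\theta(C_{T,e})\ne0$ for all spanning trees $T$ and all $e\notin T$. This is possible because no non-zero circulation is supported on the path $1,2,\dots,N$. Substitute $y_{ij}=u^{j-i-1}\exp(\epsilon\theta_{ij})$ in \eqref{eq:brion}.

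Given $T$, choose $\mu\in\ZZ^N$ with $\mu_i-\mu_j=1$ for every edge $(i,j)\in T$, where always $i<j$. For any edge $e=(i,j)$ put $\mu(e)=\mu_i-\mu_j$. A circulation $C$ satisfies $\sum C_{ij}(j-i)=\sum C_{ij}(\mu_i-\mu_j)=0$, and so $h(C_e)=\mu(e)-1$. With $\xi_e=\exp(\epsilon\theta(C_e))$, the factor of $e$ in \eqref{eq:brion} becomes
\[
F_e=\frac{1-u^{\mu(e)}\xi_e}{1-u^{\mu(e)-1}\xi_e}\in\QQ[[u]]((\epsilon)).
\]
Modulo $u$, it equals $1$ if $\mu(e)\ge2$, equals $(1-\xi_e)^{-1}$ if $\mu(e)=1$, and vanishes if $\mu(e)\le0$. If $\mu(e)=0$, then $F_e\equiv u(1-\xi_e^{-1})$ modulo $u^2$.

Let $R_T$ be the coefficient of $\epsilon^0$ in $\exp(k\epsilon\theta(\kappa_T))\prod_{e\notin T}F_e$. It is a polynomial in $k$ with coefficients in $\QQ[[u]]$. Let $R_h$ be the sum of the $R_T$ with $h(\kappa_T)=h$. The only vertex with $h=0$ is supported on the path, and it gives
\[
R_0=\prod_{j-i\ge2}\frac{1-u^{j-i}}{1-u^{j-i-1}}=\frac{\varphi_n}{(1-u)^n}.
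\]
Therefore
\begin{equation}\label{eq:expansion}
c_{kb}-\varphi_n=(1-u)^n\sum_{h\ge1}u^{kh}R_h(k,u).
\end{equation}

Suppose that some $R_h$ with $h\ge1$ is non-zero, and take the least such $h$. The $u$-adic order of $R_h(k,u)$ is a constant for all large $k$, while the later terms of \eqref{eq:expansion} are divisible by $u^{kh+k}$. So the right side is non-zero for all large $k$. We conclude:
\begin{equation}\label{eq:vanish}
\text{if $c_{kb}=\varphi_n$ for infinitely many $k$, then $R_h=0$ for all $h\ge1$.}
\end{equation}

\subsubsection*{The terms of first order in $u$}
Call an edge $e$ \emph{bad} for $T$ if $\mu(e)\le0$. Each bad edge contributes a factor of $u$ to $R_T$. If there are no bad edges, then $\mu$ is strictly decreasing and $T$ is the path. Thus $u$ divides $R_h$ for all $h\ge1$.

Suppose there is exactly one bad edge. It must have the form $(j,j+1)$. If $\mu_j<\mu_{j+1}$, the entries of $\mu$ are distinct, and no edge of $T$ can join $\{1,\dots,j-1,j+1\}$ to its complement. Hence $\mu_j=\mu_{j+1}$. Since $T$ is connected, all other consecutive differences of $\mu$ equal $1$.

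So $T$ lies in the graph $G_j$ obtained from the path by deleting $(j,j+1)$ and adding whichever of $(j-1,j+1)$ and $(j,j+2)$ exist. Conversely, every spanning tree of $G_j$ has $(j,j+1)$ as its only bad edge. Every flow for $b$ supported on $G_j$ has $h(\kappa)=d_j$.

If $j=1$ or $j=n$, then $T=G_j$. Modulo $u^2$, the product of the $F_e$ vanishes at $\epsilon=0$, so $R_T\equiv0$. Now let $2\le j\le n-1$. Then $G_j$ has a unique cycle, of length four, and $T=G_j\setminus\{e\}$ for an edge $e$ of this cycle. We find
\begin{equation}\label{eq:first}
R_T\equiv-u\,\frac{\theta(C_{(j,j+1)})}{\theta(C_e)}\pmod{u^2}.
\end{equation}
Writing $[a,a']$ for the unit flow on an edge, define circulations
\begin{align*}
A&=[j-1,j]+[j,j+1]-[j-1,j+1],\\
B&=[j,j+1]+[j+1,j+2]-[j,j+2].
\end{align*}
The real flows supported on $G_j$ are parametrized by $x=\kappa_{j-1,j+1}$ in the interval
\[
\max(0,\,d_j-d_{j+1})\le x\le\min(d_{j-1},\,d_j).
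\]
This interval is not a single point, since that would give a flow with fewer than $n$ non-zero entries. If it is non-empty, its two endpoints are the vertices in question.
\begin{itemize}
\item At the lower endpoint, $C_e=B-A$. The circulation $C_{(j,j+1)}$ is $B$ if $d_j<d_{j+1}$, and $A$ otherwise.
\item At the upper endpoint, $C_e=A-B$. The circulation $C_{(j,j+1)}$ is $B$ if $d_{j-1}<d_j$, and $A$ otherwise.
\end{itemize}
By \eqref{eq:first}, the two contributions cancel if $d_{j-1},d_j,d_{j+1}$ is monotonic. If $d_j$ is a local minimum, the interval is $[0,d_j]$ and the contributions add up to $-u$.

\begin{proof}[Proof of Proposition~\ref{prop:rays}]
We may assume that $c_{kb}=\varphi_n$ for some $k$, so the discussion above applies. Since $b$ is not unimodal, there is an index $2\le j\le n-1$ with $d_{j-1}>d_j<d_{j+1}$. Let $m\ge1$ be the least value of such a local minimum, and let $M\ge1$ be the number of local minima with value $m$. Every local maximum exceeds $m$, since from it the sequence descends to a local minimum on at least one side. Hence
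\begin{equation}\label{eq:Rm}
R_m\equiv-Mu\pmod{u^2}.
\end{equation}
The first assertion now follows from \eqref{eq:vanish}.

Let $n\le5$. Those of $d_1,\dots,d_n$ that are less than $m$ form an increasing initial segment and a decreasing final segment. There are at most two of them, because a local minimum and its two neighbors are at least $m$. If they are $d_1$ and $d_n$, then $d_1\ne d_n$. Otherwise, sending $d_1$ along the edge $(1,N)$ and the rest along the path would give a flow with fewer than $n$ non-zero entries. In every case these entries begin an admissible chain. So there is a steep class $\beta^+$ that agrees with $\beta$ wherever $d_i<m$, and whose other entries are at least $m$.

A flow is determined by its entries off the path, and $\kappa_{i,i+1}$ is $d_i$ minus a sum of such entries that is at most $h(\kappa)$. Thus the vertices with $h<m$ for $\beta$ and for $\beta^+$ correspond, with the same trees and the same entries off the path. By our choice of $\theta$, they have the same $R_T$. Applying (a)$\Rightarrow$(d) and \eqref{eq:vanish} to $\beta^+$, we get $R_h=0$ for $1\le h<m$. Now \eqref{eq:expansion} and \eqref{eq:Rm} give
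\[
c_b-\varphi_n\equiv-Mu^{m+1}\pmod{u^{m+2}},
\]
so $c_b\ne\varphi_n$.
\end{proof}

\subsection{Negative examples}

\begin{example}
For $\beta=(a,a)$ with $a\ge1$, summing over $\kappa_{13}$ gives
\[
c_b=\varphi_2+u^{a+1}(1-u).
\]
For $\beta=(2,4,3)$, this formula and \eqref{eq:peel} give
\[
c_b=\varphi_3+u^5(1+u)(1-u)^3 .
\]
So \eqref{eq:identity} can fail for a unimodal class with distinct positive entries.
\end{example}

\begin{example}
For $\beta=(2,1,2)$ there are four flows, and
\[
c_b=(1-u)^3(1+u)^2=\varphi_3-u^2(1+u)(1-u)^3 .
\]
So the inequality in Corollary~\ref{cor:count} can fail without unimodality.
\end{example}

Finally, condition (b) cannot be strengthened to an isomorphism on rational homotopy groups. The class $\beta=(2)$ is steep, but $\pi_2(\Omega^2_2(\PP^1))\cong\ZZ$ by \cite[Section~2.4]{BEMSV}.

\end{document}
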